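\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\theoremstyle{remark}
\newtheorem{example}[theo]{Example}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\gon}{\operatorname{gon}}
\newcommand{\Supp}{\operatorname{Supp}}

\title{The gonality of divisorially trigonal tropical curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Melo and Zheng proved that a $3$-edge connected tropical curve with a divisor of degree $3$ and positive rank admits, after a tropical modification, a harmonic morphism of degree $3$ to a tree. We study the same question with no connectivity hypothesis. We give a necessary and sufficient condition for such a divisor to come from a harmonic morphism to a tree. We then determine how far the conclusion can fail: the largest geometric gonality of a genus $g$ tropical curve carrying such a divisor has exact order $g^{\alpha}/(\log g)^{3/2}$, where $\alpha=0.9499\dots$ is the binary entropy of $\log_3 2$.
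\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The gonality of a smooth algebraic curve can be defined through divisors of positive rank or through maps to $\mathbb P^1$. For a metric graph $\Gamma$ these two definitions differ. One says that $\Gamma$ is \emph{divisorially $d$-gonal} if it has a divisor of degree $d$ and Baker--Norine rank at least $1$. One says that it is \emph{$d$-gonal} if some tropical modification of $\Gamma$ has a non-degenerate harmonic morphism of degree $d$ to a metric tree. The least $d$ for which $\Gamma$ is $d$-gonal is its \emph{geometric gonality} $\gon(\Gamma)$. Following \cite{MT}, we call a divisor \emph{tree-induced} if it is linearly equivalent to the retraction to $\Gamma$ of a fibre of such a morphism. Tree-induced divisors have positive rank, so $d$-gonal graphs are divisorially $d$-gonal.

For $d=2$ the converse is a theorem of Chan \cite{Ch}. For $d=3$ it fails, by an example of Luo \cite[Example 5.13]{ABBR}. Melo and Zheng \cite[Theorem 1.1]{MZ1} proved that it does hold for $3$-edge connected metric graphs, after earlier work on finite graphs in \cite{ADMYY}. In \cite{MZ2} they state it for all graphs other than \emph{necklaces}, which are obtained from a cycle by attaching graphs at three or more separating vertices. Mascuch and Teixidor i Bigas \cite{MT} proved the converse in every degree for graphs of pseudocompact type.

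On the quantitative side, there are finite graphs of bounded divisorial gonality and unbounded stable gonality \cite[\S5]{GSW}. The only upper bound we know in the literature that covers all divisorially trigonal graphs of genus $g$ is $\gon(\Gamma)\le\lceil g/2\rceil+1$, which holds for every metric graph \cite{DV}.

Here we treat degree $3$ on all metric graphs. Contracting bridges changes none of the notions above (Lemma~\ref{lm:pencil}), so it is enough to consider bridgeless graphs. Our first result says exactly which divisors are tree-induced. If three points cut $\Gamma$ into three pieces, an elementary rule assigns to each of the points a region of $\Gamma$. Their sum is an \emph{obstruction} if none of the three regions is an interval; see Definition~\ref{def:obs}.

\begin{theo}\label{th:crit}
Let $D$ be a divisor of degree $3$ and rank at least $1$ on a bridgeless metric graph $\Gamma$. Then the following conditions are equivalent.
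\begin{itemize}
\item[A.] $D$ is tree-induced.
\item[B.] Among the $v$-reduced divisors in $|D|$, with $v$ of valence at least $3$, no three are tropically independent.
\item[C.] $|D|$ contains no obstruction.
\end{itemize}
\end{theo}

An obstruction gives a $2$-edge cut of the canonical model, so this contains the theorem of \cite{MZ1}. We also deduce that divisorially trigonal graphs without cut points are trigonal (Proposition~\ref{pr:block}), which is a special case of the statement of \cite{MZ2}. However, Example~\ref{ex:five} is a divisorially trigonal graph with a single cut point which is not trigonal. It is not a necklace, so the hypothesis of \cite[Theorem 1.2]{MZ2}, as stated in the arXiv version, is not sufficient. Nothing below depends on that theorem.

Our main result is the optimal replacement for the conclusion $\gon(\Gamma)\le3$ when nothing is assumed on $\Gamma$. Call a block of a bridgeless graph \emph{equilateral} if it is a circle and three cut points of the graph divide it into arcs of equal length. Put
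$$\kappa=\log_32,\qquad \alpha=-\kappa\log_2\kappa-(1-\kappa)\log_2(1-\kappa)=0.9499\dots$$

\begin{theo}\label{th:growth}
Let $\gamma(g)$ be the maximum of $\gon(\Gamma)$ over all divisorially trigonal metric graphs of genus $g$.
\begin{enumerate}
\item There are absolute constants $c,c'>0$ such that, for all $g\geq2$,
$$c\,\frac{g^\alpha}{(\log g)^{3/2}}\le\gamma(g)\le c'\frac{g^\alpha}{(\log g)^{3/2}}.$$
\item If $\Gamma$ is bridgeless and divisorially trigonal, with at most $k$ equilateral blocks, $k\ge2$, then $\gon(\Gamma)\le c'k^\alpha/(\log k)^{3/2}$.
\item If moreover $\Gamma$ has no equilateral block, then $\gon(\Gamma)\le6$, and this bound is attained.
\end{enumerate}
\end{theo}

The lower bound comes from iterating the triangle in Luo's example. The exponent comes from counting products of the factors $1/2$ and $3/2$, and it occurs for the same reason in the $3x+1$ problem \cite{La}. We do not determine the best constants, and we do not treat degrees larger than $3$.

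Section~\ref{sc:prel} describes harmonic morphisms to trees in terms of data on $\Gamma$ itself. In Section~\ref{sc:crit} we prove Theorem~\ref{th:crit} and apply it, first without and then with cut points. In Section~\ref{sc:growth} we reduce Theorem~\ref{th:growth} to graphs made of triangles and prove the two bounds for those.

\section{Preliminaries}\label{sc:prel}

We use the definitions of \cite[\S2]{MZ1} for metric graphs, tropical modifications, harmonic morphisms and ranks.

\subsection{Metric graphs and reduced divisors}

A \textbf{branch point} is a point of valence at least $3$, and a \textbf{cut point} is a point whose removal disconnects the graph. The \textbf{blocks} of a bridgeless graph are its maximal connected subgraphs without cut points. Each block is a circle or has genus at least $2$.

We write $\Gamma=\Gamma_1\vee_x\Gamma_2$ if $\Gamma$ is the union of two connected subgraphs meeting only at $x$. Two divisors on $\Gamma$ are then equivalent if and only if their retractions to $\Gamma_1$ and to $\Gamma_2$ are. Contracting a bridge gives a rank-preserving bijection on divisor classes. On a bridgeless graph, distinct points are not equivalent.

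The coefficient of $\dv(f)$ at $x$ is the sum of the outgoing slopes of $f$ at $x$. The set
$R(D)=\{f: D-\dv(f)\ge0\}$
is closed under minima and addition of constants. If $D$ is effective, the slopes of its elements are at most $\deg D$ in absolute value.

We recall some standard facts on reduced divisors \cite{Am,Lu1}. A closed set $A$ \textbf{can fire} from an effective divisor $E$ if, at each $a\in\partial A$, the number of directions leaving $A$ is at most $E(a)$. If $|D|\ne\emptyset$ and $x\in\Gamma$, there is a unique $D_x\in|D|$ from which no non-empty closed connected set avoiding $x$ can fire. Equivalently, in Dhar's algorithm a fire started at $x$ burns the whole graph. This \textbf{$x$-reduced divisor} has the largest coefficient at $x$ in $|D|$, and
\begin{equation}\label{eq:red}
\text{every }f\in R(D_x)\text{ attains its minimum at }x
\end{equation}
\cite[Lemma 7]{Am}. Write $D_x=D-\dv(f_x)$. By \eqref{eq:red}, $f_y-f_x$ has its minimum at $x$ and its maximum at $y$. Its slopes are bounded, so $f_x$ depends continuously on $x$, up to constants.

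\subsection{Harmonic morphisms to trees}

Let $\varphi:\Gamma\to T$ be a continuous piecewise linear map with integer slopes to a metric tree. For $x\in\Gamma$ and $t\in T$, let $s(x,t)$ be the sum of the slopes of $\varphi$ along the directions at $x$ that are mapped towards $t$, with $s(x,\varphi(x))=0$. Let $f_{t,t'}(x)$ be the distance from $t$ to the projection of $\varphi(x)$ on the segment $[t,t']$. The function $f_{t,t'}+f_{t',t''}-f_{t,t''}$ is constant, and $\dv(f_{\varphi(x),t})(x)=s(x,t)$. Hence
\begin{equation}\label{eq:div}
\dv(f_{t,t'})(x)=s(x,t')-s(x,t).
\end{equation}

\begin{defin}
A \textbf{pencil} on $\Gamma$ is such a map $\varphi$, with no zero slopes, together with a function $m:\Gamma\to\mathbb Z_{\ge1}$ such that
$$F_t=\sum_{x\in\Gamma}\bigl(m(x)-s(x,t)\bigr)x$$
is an effective divisor for every $t\in T$. The $F_t$ are the \textbf{fibres} of the pencil.
\end{defin}

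Thus $m$ equals the slope of $\varphi$ outside a finite set, and $m(x)=\max_tF_t(x)$. By \eqref{eq:div},
\begin{equation}\label{eq:fib}
F_{t'}=F_t-\dv(f_{t,t'}),
\end{equation}
so a pencil has a class and a degree. Pencils are a form of the pseudo-harmonic morphisms of \cite[\S9]{Lu2}. We use three operations on them.
\begin{itemize}
\item \emph{Raising} $m(x)$ by one adds $x$ to every fibre.
\item \emph{Scaling} $T$ and $m$ by a positive integer multiplies the fibres by that integer.
\item \emph{Restricting and gluing.} A pencil on $\Gamma_1\vee_x\Gamma_2$ restricts to pencils on $\Gamma_1$ and $\Gamma_2$. Conversely, two pencils with the same $m(x)$ glue, by joining their trees at the images of $x$. For $t=\varphi(x)$ the fibres satisfy $F_t=F_t^1+F_t^2-m(x)x$. So the degrees satisfy $d=d_1+d_2-m(x)\ge d_1$, and $F_t$ retracts to $F^1_t+(d-d_1)x$ on $\Gamma_1$.
\end{itemize}
In particular, fix a point $o$ of a bridgeless graph. For each block $B$, let $p_B$ be its point nearest to $o$, and let $d_B$ be the degree of the restriction of the pencil to $B$. Then
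\begin{equation}\label{eq:excess}
d=m(o)+\sum_B e_B,\qquad\text{where } e_B=d_B-m(p_B)\ge0 .
\end{equation}

\begin{lemm}\label{lm:pencil}
A divisor is tree-induced if and only if its class is the class of a pencil. This property is unchanged by contracting a bridge. In particular, $\gon(\Gamma)$ is the least degree of a pencil on $\Gamma$.
\end{lemm}

\begin{proof}
By \cite[Proposition 2.4]{MZ1}, after a further modification a non-degenerate harmonic morphism contracts no edges. With its local degrees it is then a pencil on a modification of $\Gamma$. Restricting to $\Gamma$ and raising $m$ at the points where trees were attached gives a pencil in the retracted class.

Conversely, take a pencil. For each $x\in\Gamma$ and each component $U$ of $T\setminus\{\varphi(x)\}$, attach at $x$ exactly $m(x)-s(x,t)$ copies of $\overline U$, where $t\in U$, and map them identically to $\overline U$. Only finitely many trees are attached. The resulting morphism is harmonic, it contracts no edges, and its fibre over $t$ retracts to $F_t$.

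Let $uv$ be a bridge. A pencil restricts on it to a pencil of some degree $d'\geq\max(m(u),m(v))$. Raise $m(u)$ and $m(v)$ to $d'$ on the two sides of the bridge, and glue the two sides. The degree is unchanged, and so are the retractions of the class to both sides. In the other direction, reinsert a bridge at $x$ with the pencil of constant slope $m(x)$.
\end{proof}

\subsection{Tropical independence}

\begin{defin}
Three divisors $D-\dv(f_i)\in|D|$ are (tropically) \textbf{independent} if, after adding suitable constants to the $f_i$, each $f_i$ is strictly smaller than the other two at some point.
\end{defin}

This notion is due to Jensen and Payne; see \cite{JP}. The next proposition is a variant of the correspondence between one-dimensional linear series and harmonic morphisms in \cite{Ka,Lu2,JP}. We prove the form that we need.

\begin{prop}\label{pr:hull}
Let $D$ have positive rank on a bridgeless graph $\Gamma$, and let $W$ be a non-empty finite set containing the branch points. There is a pencil having every $D_w$, $w\in W$, as a fibre if and only if no three of these divisors are independent.
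\end{prop}

\begin{proof}
Consider three fibres $F_{t_i}$ of a pencil, and let $t$ be the median of $t_1,t_2,t_3$. The functions $f_{t,t_i}$ are non-negative, and at each point at most one of them is non-zero. After adding constants, the one with the largest constant is nowhere strictly smaller than both of the others. So the three fibres are not independent.

For the converse, list the $D_w$ as $E_1,\dots,E_n$. By induction on $k$ we construct a surjective $\varphi:\Gamma\to T$, possibly with zero slopes, and effective divisors $F_t$ satisfying \eqref{eq:fib}. We require that $E_i=F_{t_i}$ for some points $t_i$, $i\le k$, and that $T=\bigcup_{i\le k}[t_1,t_i]$. For $k=1$, let $T$ be a point.

For the inductive step write $E_{k+1}=F_t-\dv(\psi_t)$, where $\psi_t$ has mean zero on $\Gamma$. Choose $t$ minimizing the continuous function $t\mapsto\max\psi_t$. Let $U$ be a component of $T\setminus\{t\}$. Then the maximum locus of $\psi_t$ is not contained in $\varphi^{-1}(U)$. Otherwise take $t'\in U$ at a small distance $\varepsilon$ from $t$. The function $f_{t,t'}$ equals $\varepsilon$ on a fixed neighbourhood of that locus and has mean less than $\varepsilon$. So $\psi_{t'}=\psi_t-f_{t,t'}+\operatorname{mean}(f_{t,t'})$ would have a smaller maximum.

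Put $\psi=\psi_t-\min\psi_t$. We claim that $\psi$ vanishes outside $\varphi^{-1}(t)$. Suppose that $\psi(x)>0$ and $\varphi(x)\in U$. Choose a maximum point $y\notin\varphi^{-1}(U)$ of $\psi$, and a zero $z$ of $\psi$. For small $\varepsilon>0$, the functions
$$0,\qquad f_{t,\varphi(x)}-\varepsilon,\qquad \psi-2\varepsilon$$
are strictly smallest at $x$, $y$ and $z$ respectively. For $t'\in[t_1,t_i]$, the function $f_{t_1,t'}$ is the minimum of $f_{t_1,t_i}$ and a constant. So, after adding $f_{t_1,t}$, each of our three functions is a minimum of functions $f$ with $E_1-\dv(f)\in\{E_1,\dots,E_{k+1}\}$. Replace each by a term attaining this minimum at $x$, $y$, $z$ respectively. This gives three independent $E_i$, a contradiction.

Now attach a segment of length $\max\psi$ to $T$ at $t$. Send each $x$ with $\psi(x)>0$ to the point of this segment at distance $\psi(x)$ from $t$. Define the fibre at distance $\lambda$ to be $F_t-\dv(\min(\psi,\lambda))$. This completes the induction.

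Finally put $m(x)=F_{\varphi(x)}(x)$, so that $F_t(x)=m(x)-s(x,t)$ by \eqref{eq:div}. It remains to remove the zero slopes. Take the model whose vertices are the points in the supports of the $D_w$ and the break points of $\varphi$. These vertices include $W$, and $m\ge1$ at all of them. A loop of this model is based at some $w\in W$. Then $D_w(w)\ge2$, since otherwise a fire started inside the loop burns the whole graph. So every edge $uv$ contracted to a point $t$ satisfies $F_t\ge u+v$. We fold it onto a new leaf by applying the construction of the previous paragraph to the function equal to $\operatorname{dist}(\cdot,\{u,v\})$ on this edge and to $0$ elsewhere.
\end{proof}

\section{Trigonal and divisorially trigonal metric graphs: the general case}\label{sc:crit}

In this section $\Gamma$ is bridgeless.

\subsection{Obstructions}

A \textbf{trisection} is a divisor $E=c_1+c_2+c_3$, with the $c_i$ distinct and of valence $2$, such that $\Gamma\setminus\Supp(E)$ has three components. Since there are no bridges, each component has two ends and the components are arranged in a cycle. Let $X_i$ be the one not adjacent to $c_i$. The three points $c_i$ lie in one block $B$.

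We define a point $z_i\in X_i\cap B$ as follows. If $X_i\cap B$ is an interval, $z_i$ is its midpoint. Otherwise, follow $B$ from each end of $X_i$ up to the first branch point \emph{of $B$}. This gives two segments, of lengths $\ell\le\ell'$, and $z_i$ is the point reached after distance $\ell$ along the second one.

\begin{defin}\label{def:obs}
The trisection $E$ is \textbf{general} if $z_1,z_2,z_3$ have valence $2$ in $\Gamma$; this forces $\ell<\ell'$ above. In that case $\Gamma\setminus\{z_1,z_2,z_3\}$ has three components. The one containing $c_i$ is the \textbf{region} $K_i$. An \textbf{obstruction} is a general trisection each of whose regions contains a branch point of $\Gamma$.
\end{defin}

For instance, attach bridgeless graphs to a circle at three equidistant points $p_i$, as in Luo's example. A small general perturbation of $p_1+p_2+p_3$ along the circle, within its class, is an obstruction.

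\begin{lemm}\label{lm:tris}
Suppose that $\deg D\le3$ and that three divisors of $|D|$ are independent. Then $\deg D=3$, and the three divisors can be written as $E-\dv(f_i)$, where $E$ is a general trisection and $f_i\ge0$ vanishes exactly on $\overline X_i$. The points $z_i$ can be chosen outside any given finite set.
\end{lemm}

\begin{proof}
Write the divisors as $D-\dv(f_i)$. The constants witnessing independence form an open set, so we may choose them generically. Then two of the functions agree only at finitely many points. These points have valence $2$ and lie outside $\Supp(D)$; at each of them the two functions are linear with different slopes, and the third has a different value.

Put $f=\min f_i$ and $E=D-\dv(f)\ge0$. Let $X_i\neq\emptyset$ be the open set where $f_i$ is strictly smallest. Each of its boundary points lies in $\Supp(E)$ and in the boundary of exactly one other $X_j$. Each component of each $X_i$ has at least two boundary points, since there are no bridges. As $\deg E\le3$, the $X_i$ are connected and $E$ is a trisection. The functions $f_i-f$ have the required zero sets.

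Orient the cycle formed by the $X_i$. Varying the constants moves the $c_i$ by arbitrary small amounts $\varepsilon_i$ with $\sum\varepsilon_i=0$. In $X_i$, this moves the midpoint by $-\varepsilon_i/2$ in the first case of the definition of $z_i$, and changes the difference of the two lengths by $\pm\varepsilon_i$ in the second. For generic constants, the $z_i$ therefore avoid the branch points and the given finite set.
\end{proof}

Together with Proposition~\ref{pr:hull}, this gives the following form of Chan's theorem.

\begin{coro}\label{co:two}
If $D$ has degree $2$ and positive rank, and $x\in\Gamma$, then $D_x$ is a fibre of a pencil.\qed
\end{coro}

The regions of a trisection record the position of the reduced divisors.

\begin{lemm}\label{lm:region}
Let $E$ be a general trisection of positive rank, and write $E_x=E-\dv(f_x)$ with $\min f_x=0$. If $x\in K_i$, then $f_x$ vanishes exactly on $\overline X_i$.
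\end{lemm}

\begin{proof}
The zero set of $f_x$ can fire from $E$, so it is a union of some of the $\overline X_i$. It is not all of $\Gamma$, because some $\overline X_i$ avoids $x$ and can fire, so that $E\neq E_x$. By \eqref{eq:red}, $f_x$ has its maximum at $x$, and hence $f_x(x)>0$.

We claim that if the zero set is $\overline X_2\cup\overline X_3$, then $x=z_1$. Here $f=f_x$ lies in $R(c_2+c_3)$, so $c_2+c_3-\dv(\min(f,\lambda))$ is an effective divisor of degree $2$, depending continuously on $\lambda$. For general $\lambda\in(0,\max f)$ it contains the level set $f^{-1}(\lambda)$, which has at least two points since there are no bridges. So this level set consists of exactly two points, where $f$ has slope $1$. As $\lambda$ grows they move into $X_1$ from $c_2$ and $c_3$ at unit speed, and $E_x$ is the sum of $c_1$ and their final positions. One of them cannot leave $B$ without the other, again because there are no bridges.

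The motion stops at the latest when the two points meet or one of them reaches a branch point $z'$ of $B$. In the first case this holds because they meet at $z_1$, which has valence $2$. In the second case the other point is at $z_1$. If the motion continued, $f$ would be non-constant along just two directions at $z'$. The remaining directions of $B$ at $z'$ would lead into a part of $B$ on which $f$ is constant and which meets the rest of $B$ only in $z'$. This is impossible in a block.

As $E$ has positive rank and $f(x)>0$, we can write $E_x=c_1+x+x'$. If $x\ne z_1$, then $x'\neq x$, and $x'$ has valence $2$ in $B$ and lies on the same edge of $B$ as $c_2$ or $c_3$. So $x'$ and $c_1$ bound a closed set that avoids $x$ and can fire. This contradiction proves the claim.

By symmetry, the three closed sets $\{x: f_x|_{X_i}=0\}$ partition $\Gamma\setminus\{z_1,z_2,z_3\}$. Each region is connected, so it lies in one of them. Since $f_{c_i}(c_i)>0$, the region $K_i$ lies in the $i$-th.
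\end{proof}

\begin{coro}\label{co:indep}
Let $D$ have degree $3$ and positive rank. Then $D_{x_1},D_{x_2},D_{x_3}$ are independent if and only if $|D|$ contains a general trisection with $x_i\in K_i$ for $i=1,2,3$.
\end{coro}

\begin{proof}
If $x_i\in K_i$ for all $i$, then $f_{x_i}$ is strictly smallest on $X_i$ by Lemma~\ref{lm:region}. Conversely, apply Lemma~\ref{lm:tris} with the $z_j$ different from the $x_i$. Each $x_i$ then lies in a region, which is $K_i$ by Lemma~\ref{lm:region}.
\end{proof}

\begin{lemm}\label{lm:forced}
For a pencil of degree $3$ and a branch point $v$, the fibre $F_{\varphi(v)}$ is $v$-reduced.
\end{lemm}

\begin{proof}
Put $t=\varphi(v)$, and suppose that a closed connected set $A$ avoiding $v$ can fire from $F_t$. At least two directions leave $A$, and $F_t(v)=m(v)\ge1$. So exactly two directions leave $A$, $m(v)=1$, and $v$ is the only point of $\varphi^{-1}(t)$ outside $A$.

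Each component of $\Gamma\setminus(A\cup\{v\})$ therefore maps into one component of $T\setminus\{t\}$. Since $m(v)=1$, the directions at $v$ map to distinct directions at $t$, so they lead into at least three distinct components. As there are no bridges, each of these contains a direction leaving $A$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:crit}]
If A holds, then by Lemmas~\ref{lm:pencil} and \ref{lm:forced} the divisors in B are fibres of one pencil, and B follows from Proposition~\ref{pr:hull}. The same proposition shows that B implies A, taking for $W$ the set of branch points, or a single point if there are none. Conditions B and C are equivalent by Corollary~\ref{co:indep}.
\end{proof}

\subsection{The case without cut points}

Without cut points, an obstruction forces the graph to have a very special shape, and we can then find a pencil in another class.

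\begin{prop}\label{pr:block}
Let $B$ be a metric graph of genus at least $2$ without cut points, and let $D$ be a divisor of degree $3$ and positive rank on $B$. Let $P$ be a finite, possibly empty, set of points $p$ with $3p\sim D$. Then $B$ has a pencil of degree $3$ with $m(p)=3$ for all $p\in P$.
\end{prop}

\begin{proof}
Let $W$ consist of $P$ and the branch points. Note that $D_p=3p$ for $p\in P$. By Proposition~\ref{pr:hull} and Corollary~\ref{co:indep}, we may assume that $|D|$ contains a general trisection $E$ each of whose regions meets $W$.

If $X_i$ is not an interval, remove from it the two open segments leading to the first branch points $u,u'$. We call what remains the \emph{core} $Y_i$, and $u,u'$ its \emph{terminals}. The terminals are distinct, since $B$ has no cut points. Each core lies in a single region.

For $f\in R(E)$ and a core $Y$, the minimum locus of $f|_Y$ can have boundary in $Y$ only at $u$ and $u'$. So the minimum is attained at a terminal. If $f(u)<f(u')$, this locus is $\{u\}$, since otherwise $u$ would be a cut point. Thus
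\begin{equation}\label{eq:core}
f(u)<f(u')\ \Longrightarrow\ \text{the slopes of $f$ from $u$ into $Y$ add up to at least }2.
\end{equation}

\emph{Step 1: there are three cores.} Suppose that $K_1$ has no branch point. Then it is an interval containing some $p\in P$. By Lemma~\ref{lm:region}, $3p=E-\dv(f)$ with $f\geq0$ vanishing exactly on $\overline X_1$. Suppose that $X_3$ has a core $Y$, with $u$ the terminal next to $c_2$. Then $\dv(f)$ vanishes on $(c_2,u]\cup Y$. So the slopes of $f$ into $Y$ add up to $1$ at $u$ and to $-1$ at $u'$. The second fact gives $f(u)<f(u')$, and then the first contradicts \eqref{eq:core}.

Hence $X_3$ is an interval, and likewise $X_2$. All branch points now lie in $Y_1$, so a second region has no branch point. The same argument shows that $X_1$ is an interval, so $B$ is a circle, which is excluded. Therefore each region has a branch point, and there are three cores. They are joined cyclically by three edges $e_i\ni c_i$, of lengths $\ell_i$.

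\emph{Step 2: every $f\in R(E)$ takes equal values at the two terminals of each core.} Call \emph{arriving slope} at a terminal the slope of $f$ towards it at the end of the adjacent $e_i$. It is at least the sum of the slopes from that terminal into the core. The two arriving slopes of $e_i$ add up to $1$ minus the degree of $E-\dv(f)$ on the interior of $e_i$.

If the assertion fails, choose a terminal $u$ with $f(u)<f(u')$ and $f(u)$ minimal. Its arriving slope is at least $2$ by \eqref{eq:core}. The adjacent edge carries only one point of $E$, so $f$ increases strictly towards $u$ along all of it. At the other end $v'$ of this edge the arriving slope is negative, so $f$ decreases in some direction into the next core. The other terminal $v$ of that core then has $f(v)<f(v')<f(u)$, a contradiction.

It follows that all arriving slopes are $0$ or $1$. So a divisor of $|D|$ has degree at most $2$ on each core and at most $1$ inside each $e_i$. In particular $P=\emptyset$.

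\emph{Step 3: construction of a pencil.} Let $x$ be a point of $Y_3$ other than its terminals $u,u'$, and choose $f\in R(E)$ with $x\in\Supp(E-\dv(f))$. Join $u$ to $u'$ by a new edge to get a bridgeless graph $Y_3'$, and extend $f|_{Y_3}$ by a constant on this edge. The extension lies in $R(u+u')$ and is not constant. Since $Y_3'$ has no bridges, the arriving slopes at $u$ and $u'$ are both $1$.

As $x$ was arbitrary, $u+u'$ has positive rank on $Y_3'$, and Corollary~\ref{co:two} gives a pencil of degree $2$ in its class. The fibres over $\varphi(u)$ and $\varphi(u')$ both equal $u+u'$, because distinct points are not equivalent. So $\varphi(u)=\varphi(u')$ by \eqref{eq:fib}, and $m(u)=m(u')=1$. The same holds for the other two cores.

Orient the edges cyclically, so that $e_1$ ends at $Y_3$ and $e_2$ starts there. Let $x_i$ be the distance from the start of $e_i$ to $c_i$, and put $\sigma=x_1+x_2+x_3$. The function $f$ above changes by $\ell_1-x_1$ along $e_1$, by $-x_2$ along $e_2$, and by an amount in $[-x_3,\ell_3-x_3]$ along $e_3$. These changes add up to zero by Step 2, so $\ell_1\le\sigma\le\ell_1+\ell_3$. By cyclic symmetry the $\ell_i$ satisfy the triangle inequalities. So there are $r_i\ge0$ with $\ell_i=r_j+r_k$ for $\{i,j,k\}=\{1,2,3\}$.

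Take a tripod with legs of lengths $r_i$, and attach the target tree of $Y_i$ to the end of the $i$-th leg, at the image of the terminals. Map each $e_i$ isometrically onto the other two legs, with $m=1$. This is a pencil on $B$. Its fibre over the centre of the tripod consists of one point on each $e_i$, so its degree is $3$.
\end{proof}

\subsection{The case with cut points}

One cut point is enough to break the equivalence. The following example has the least possible genus, since all graphs of genus at most $4$ are trigonal \cite{DV}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\coordinate (w) at (-1.4,0); \coordinate (u) at (0,0.7); \coordinate (v) at (0,-0.7);
\coordinate (a) at (2.6,0.7); \coordinate (b) at (2.6,-0.7); \coordinate (x) at (1.3,0.7);
\draw (w) to[bend left=25] (u); \draw (w) to[bend right=15] (u);
\draw (w)--(v)--(u)--(a); \draw (v)--(b);
\draw (a) to[bend left=30] (b); \draw (a) to[bend right=30] (b);
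\draw (1.3,1) circle (0.3);
\foreach \p in {w,u,v,a,b,x} \fill (\p) circle (1.3pt);
\node[left] at (w) {$w$}; \node[above] at (u) {$u$}; \node[below] at (v) {$v$};
\node[above] at (a) {$a$}; \node[below] at (b) {$b$}; \node[below] at (x) {$x$};
\end{tikzpicture}
\caption{A divisorially trigonal graph of genus $5$ which is not trigonal.}\label{fg:five}
\end{figure}

\begin{example}\label{ex:five}
Let $B$ have two edges $uw$, two edges $ab$ and edges $uv$, $vw$, all of length $1$, and edges $ua$, $vb$ of length $2$. Let $\Gamma$ be obtained by attaching a loop at the midpoint $x$ of $ua$, as in Figure~\ref{fg:five}. We have
$$D=2u+v\sim3w\sim u+a+b\sim2x+b.$$
The vertices of a loopless model are rank-determining \cite{Lu1}, so $D$ has positive rank on $\Gamma$.

Suppose that $\Gamma$ has a pencil of degree $3$. Its degree on the loop is at least $2$, so either $m(x)\ge2$ or its degree on $B$ is at most $2$. After raising $m(x)$ if necessary, $B$ has a pencil of degree $3$ with $m(x)\ge2$. Its fibre over $\varphi(x)$ is $2x+q\sim u+a+q$ for some $q\in B$. This class has rank $0$ unless $q=b$:
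\begin{itemize}
\item If $q\neq v$ lies on one of the four edges between $u,v,w$, then a fire started at $b$ burns all of $B$.
\item If $q\ne b$ lies on $vb$, then $u+a+q\sim u+v+y$ with $y\neq u$ on $ua$. For the latter divisor a fire started at $w$ burns all of $B$.
\item If $q\neq u,b$ lies on $ua$ or on an edge $ab$, then a fire started at $w$ burns all of $B$.
\end{itemize}
So $2x+b$ is a fibre. By Lemma~\ref{lm:forced}, so are $D_u=2u+v$ and $D_a=u+a+b$. The function taking $2u+v$ to $u+a+b$ has slope $1$ on $[u,x]$, and the one taking it to $2x+b$ has slope $2$ there. But a non-zero slope of $f_{t,t'}$ equals the slope of $\varphi$ up to sign. This contradicts \eqref{eq:fib}, so $\Gamma$ is not trigonal.
\end{example}

\section{The geometric gonality of divisorially trigonal metric graphs}\label{sc:growth}

\subsection{Reduction to triangles}

\begin{defin}
A \textbf{triangle} is a circle with three marked equidistant points, its \textbf{corners}. A \textbf{triangular cactus} is a point, or a bridgeless metric graph whose blocks are triangles meeting only at corners.
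\end{defin}

Graphs of this kind appear in \cite{MZ2} as targets of harmonic morphisms; for us they are sources. On a triangular cactus the divisors $3p$, with $p$ a corner, are all equivalent. The corners are rank-determining, so every triangular cactus is divisorially trigonal.

\begin{prop}\label{pr:reduce}
Let $\Gamma$ be bridgeless and divisorially trigonal, with $k\ge0$ equilateral blocks. There is a triangular cactus $\Delta$ with at most $k$ triangles such that $\gon(\Gamma)\le6\gon(\Delta)$, where a point has gonality $1$.
\end{prop}

\begin{proof}
Let $D$ have degree $3$ and positive rank. Call a block \emph{full} if it supports a divisor of $|D|$. If no block is full, then $|D|$ has no obstruction, and $\gon(\Gamma)\le3$ by Theorem~\ref{th:crit}. Otherwise let $\Gamma_0$ be a connected component of the union of the full blocks.

Let $x$ be a cut point of $\Gamma$ on a full block $B$, and let $H$ be the subgraph hanging from $B$ at $x$. An effective $x$-reduced divisor on $B$ is also $x$-reduced on $\Gamma$, so $D_x$ is supported on $B$. By \eqref{eq:red}, each $f\in R(D_x)$ restricts on $H$ to an element of $R(D_x(x)\,x)$. So $D_x(x)\,x$ has positive rank on $H$, and there are two cases.
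\begin{itemize}
\item $D_x=3x$. Then all blocks through $x$ are full.
\item $D_x(x)=2$. Then no other block through $x$ is full, since it would also support $D_x$. By Corollary~\ref{co:two}, $H$ has a pencil of degree $2$ with $m(x)=2$.
\end{itemize}
So $\Gamma$ is obtained from $\Gamma_0$ by attaching graphs $H$ of the second kind. Any pencil on $\Gamma_0$, once scaled by $2$, has $m\ge2$ everywhere. The pencils on the graphs $H$ can then be raised and glued to it without changing its degree. Hence $\gon(\Gamma)\le2\gon(\Gamma_0)$.

Every cut point $x$ of $\Gamma_0$ satisfies $3x\sim D$, and the retraction of $D$ to each block has positive rank. On a circle, exactly three points $x$ have $3x$ in a given class of degree $3$, and they are equidistant. So the circular blocks containing three cut points of $\Gamma_0$ are triangles, and there are at most $k$ of them.

Each other block of $\Gamma_0$ has a pencil of degree $3$ with $m=3$ at the cut points of $\Gamma_0$. In genus at least $2$ this is Proposition~\ref{pr:block}. On a circle, choose two of the three points above so as to include the cut points of $\Gamma_0$, and map the two arcs between them onto a segment with slopes $2$ and $1$. By gluing, each connected component $Q$ of the union of these other blocks has a pencil with the same properties.

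Let $\Delta$ be obtained from $\Gamma_0$ by contracting each $Q$ to a point $y_Q$, and take a pencil of degree $d$ on $\Delta$. Scale its restrictions to the triangles by $3$, and scale the pencil on $Q$ by $m(y_Q)$. These glue to a pencil on $\Gamma_0$. Its degree is $3d$, because each $Q$ contributes $3m(y_Q)$ and requires one more gluing, at a point of that same multiplicity.
\end{proof}

\subsection{The lower bound}

A harmonic morphism of degree $3$ to a tree cannot have local degree $3$ at three points of a cycle; this is the reason behind Luo's example (see \cite[\S2]{MZ2}). We need a quantitative form of this fact, valid in every degree.

\begin{lemm}\label{lm:triangle}
Consider a pencil of degree $m(p)+e$ on a triangle with a corner $p$. The other two corners can be labelled $q,r$ so that
$$\tfrac12m(q)+\tfrac32m(r)\le m(p)+16e.$$
\end{lemm}

\begin{proof}
Rescale the triangle to be $[0,3]$, with both ends identified to $p$, and put $f=\operatorname{dist}(\varphi(p),\varphi(\cdot))$. For $0<x<3$, the number $\delta(x)=s(x,\varphi(p))$ is the sum of the absolute slopes along which $f$ decreases from $x$. The numbers $F(x)=m(x)-\delta(x)$ are non-negative and add up to $e$. Every slope at $x$ is at most $m(x)$, so $f'(x^+)-f'(x^-)\le2F(x)$. Hence
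\begin{equation}\label{eq:concave}
f'(y)\le f'(x)+2e\qquad\text{for }x<y .
\end{equation}
By symmetry assume that $a=f(1)\ge b=f(2)$, and let $q=1$ and $r=2$. The mean slopes on the three sides are $a$, $b-a$ and $-b$. So \eqref{eq:concave} gives
$$f'(1^-)\le a+2e,\quad -f'(1^+)\le a-b+2e,\quad f'(2^-)\le2e,\quad -f'(2^+)\le b+2e.$$
Thus $m(q)\le2a-b+5e$ and $m(r)\le b+5e$. It remains to show that $a+b\le m(p)+6e$.

If $f>0$ on $(0,3)$, the two directions at $p$ have the same image in $T$. Then $m(p)\ge f'(0^+)-f'(3^-)\ge a+b-4e$. If instead $f(x_0)=0$ with $0<x_0<3$, then \eqref{eq:concave} gives $f(y)\le2e|y-x_0|$ for all $y$, so $a+b\le6e$.
\end{proof}

Let $\Delta_h$ be the complete binary cactus of depth $h$. That is, $\Delta_0$ is a point, and $\Delta_h$ is a triangle with one corner as its root and with the root of a copy of $\Delta_{h-1}$ attached at each of the other two corners. Its genus is $2^h-1$.

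\begin{prop}\label{pr:lower}
For $h\ge1$ we have $\displaystyle\gon(\Delta_h)\ge\frac1{16h}\binom h{\lceil\kappa h\rceil}$.
\end{prop}

\begin{proof}
Take a pencil of degree $d$. In each triangle $C$, let $p$ be the corner nearest to the root $o$, and label the others as in Lemma~\ref{lm:triangle}. Define weights by
$$\omega(o)=1,\qquad\omega(q)=\tfrac12\omega(p),\qquad\omega(r)=\min\bigl(1,\tfrac32\omega(p)\bigr).$$
Then $\omega(q)m(q)+\omega(r)m(r)\le\omega(p)m(p)+16e_C$. Sum this over all triangles, and use \eqref{eq:excess} and $m\geq1$. We find that the weights of the $2^h$ corners of depth $h$ add up to at most $16d$.

These corners correspond to the words $(a_1,\dots,a_h)\in\{1/2,3/2\}^h$, and the weight of a corner is $\min(1,\,a_h,\,a_ha_{h-1},\dots,\,a_h\cdots a_1)$. A word with $\lceil\kappa h\rceil$ letters $3/2$ has product at least $1$. Rotate it cyclically so that it ends at an index where the product $a_1\cdots a_i$ is largest. All final segments of the new word have product at least $1$, so its weight is $1$. Hence at least $\frac1h\binom h{\lceil\kappa h\rceil}$ corners have weight $1$.
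\end{proof}

The case $e=0$ of the same analysis shows that the bound $6$ is attained.

\begin{example}\label{ex:six}
Let $A$ be the circle $\mathbb R/3\mathbb Z$ with loops at $1/2$ and $5/2$. Let $\Gamma_1$ be another copy of $\mathbb R/3\mathbb Z$, with a loop at $3/2$ and with the point $0$ of $A$ attached at $1$. Let $\Gamma$ consist of five copies of $\Gamma_1$ glued at $o=0$. Then $3o$ has positive rank, and $\Gamma$ has no equilateral block.

Suppose that $\Gamma$ has a pencil of degree at most $5$. By \eqref{eq:excess}, in some copy of $\Gamma_1$ every block has $e_B=0$. In that copy $m\ge2$ at the base of each loop. On each of the two main circles, the function $f$ from the proof of Lemma~\ref{lm:triangle} is concave with non-zero slopes, $m=\delta$ on $(0,3)$, and $m(0)\ge f'(0^+)-f'(3^-)$.

On $A$, if $f'(0^+)=1$, then $\delta(1/2)\ge2$ forces $f$ to decrease on $[1/2,3]$. This gives $5/2\le f(1/2)\le1/2$, which is absurd. The same applies at the other end, so $m(0)\ge4$ on $A$.

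On the other circle we therefore have $\delta(1)\ge4$, $\delta(3/2)\ge2$ and $f'(0^+)-f'(3^-)\le5$. Let $y$ be the maximum point of $f$. If $y>1$, then $f'\ge4$ on $[0,1]$ and $f'\ge-1$ everywhere, so $4\le f(1)\le2$. If $y<1$, then similarly $8\le f(1)\le1$. If $y=1$, then $f'\le-2$ on $[3/2,3]$ and $f'\le3$ everywhere, so $7/2\le f(1)\le3$. All three cases are impossible, so $\gon(\Gamma)\ge6$.
\end{example}

\subsection{The upper bound}

We will bound the gonality of a triangular cactus by the value of a linear program, and estimate the dual program with the following function.

\begin{lemm}\label{lm:V}
There is a function $V(n,\omega)\geq0$ of $n\ge1$ and $\omega\ge0$ with the following properties for $0\le\omega\le1$.
\begin{enumerate}
\item $V(1,\omega)\ge\omega$.
\item $V(n,\omega)=O\bigl(n^\alpha/(\log n)^{3/2}\bigr)$ for $n\ge2$, uniformly in $\omega$.
\item If $n_1\ge n_2$, $\omega_1+\omega_2/3\le\omega$ and $\omega_2\le3\omega/2$, then
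$$V(n_1,\omega_1)+V(n_2,\omega_2)\le V(n_1+n_2,\omega).$$
\end{enumerate}
\end{lemm}

\begin{proof}
Define $\theta=0.488\dots$ by $3^\theta=\kappa/(1-\kappa)$. Since $\kappa\log_23=1$, we have $\alpha=-\log_2(1-\kappa)-\theta$. Hence
\begin{equation}\label{eq:const}
2^{-\alpha}(1/2)^\theta=1-\kappa,\qquad2^{-\alpha}(3/2)^\theta=\kappa.
\end{equation}
Let $S_j$ be the random walk from $0$ whose steps are $\log(3/2)$ with probability $\kappa$ and $\log(1/2)$ with probability $1-\kappa$. Put $M_h=\max_{0\le j\le h}S_j$. For a constant $0<\eta\le1/200$, to be fixed below, set
$$G_h(u)=\mathbb E\exp\bigl(\eta(u+S_h)-2\eta\max(0,u+M_h)\bigr).$$
Extend this to real $h\ge0$ by linear interpolation, and define
$$V(n,\omega)=n^\alpha\omega^\theta\,G_{\log_2n}(\log\omega),\qquad V(n,0)=0.$$
For $\omega\le1$ we have $V(1,\omega)=\omega^{\theta+\eta}$, which gives (1). Conditioning on the first step and using \eqref{eq:const}, we get
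\begin{equation}\label{eq:rec}
V(n,\omega)=V(n/2,\omega/2)+V(n/2,3\omega/2)\qquad(n\ge2,\ \omega\le1).
\end{equation}
The exponent in the definition of $G_h$ is $\eta$-Lipschitz in $u$, and one more step of the walk changes it by at most $\eta\log2$. As $2^\eta-1\le\eta$, the function $\log G_h(u)$ is $\eta$-Lipschitz in each variable. Therefore
\begin{equation}\label{eq:lip}
V(an,b\omega)\le a^{\alpha\pm2\eta}\,b^{\theta\pm2\eta}\,V(n,\omega),
\end{equation}
where the sign is $+$ for a base at least $1$ and $-$ otherwise. In particular $V$ increases with $\omega$. Note that $\alpha\pm2\eta\in[0.93,0.97]$ and $\theta\pm2\eta\in[0.47,0.5]$.

We now prove (3); the case $\omega=0$ is trivial. Put $n=n_1+n_2$, $n_2=xn$ and $\omega_2=3y\omega$, so that $(x,y)\in[0,1/2]^2$. We may assume that $\omega_1=(1-y)\omega$. By \eqref{eq:lip}, the ratio of the two sides of (3) is at most
$$P_\eta(x,y)=(1-x)^{\alpha-2\eta}(1-y)^{\theta-2\eta}+3^{\theta+2\eta}x^{\alpha-2\eta}y^{\theta-2\eta}.$$
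We cover the square by three sets that do not depend on $\eta$.

Near $(0,0)$ we have $P_\eta\le(1-x)^{0.93}(1-y)^{0.47}+2x^{0.93}y^{0.47}\le1$, because $0.93+0.47>1$.

Near $(1/2,1/2)$ write $x=(1-\delta)/2$ and $y=(1-\tau)/2$. Let $A$ and $A'$ be the two terms on the right of \eqref{eq:rec}, so that $A'\ge3^{0.47}A\ge\frac32A$. By \eqref{eq:lip}, the left side of (3) minus the right side is at most
$$A\bigl((1+\delta)^{0.97}(1+\tau)^{0.5}-1\bigr)-\tfrac32A\bigl(1-(1-\delta)^{0.93}(1-\tau)^{0.47}\bigr).$$
This vanishes at $\delta=\tau=0$ and both its partial derivatives there are negative. So it is at most $0$ for small $\delta,\tau\ge0$.

For the rest of the square put $\beta=\alpha+\theta>1$ and $z=(\alpha x+\theta y)/\beta$. The weighted inequality of arithmetic and geometric means gives
$$P_0(x,y)\le(1-z)^\beta+3^\theta z^\beta.$$
The right side is strictly convex. It equals $1$ at $z=0$, and also at $z=1/2$ by \eqref{eq:const}. So $P_0<1$ away from the two corners already treated. By compactness, $P_\eta<1$ outside the two neighbourhoods when $\eta$ is small enough. We fix such an $\eta$, and (3) follows.

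For (2) it suffices to show that $G_h(0)=O(h^{-3/2})$. We have $G_h(0)=\mathbb E\exp(-\eta M_h-\eta(M_h-S_h))$. Spitzer's identity for the joint law of $M_h$ and $M_h-S_h$ \cite{Sp}, valid for any walk with independent identically distributed steps, states in this case that
$$\sum_{h\ge0}G_h(0)\zeta^h=\exp\Bigl(\sum_{j\ge1}a_j\zeta^j\Bigr),\qquad a_j=\frac1j\,\mathbb E\,e^{-\eta|S_j|}.$$
The variable $S_j$ takes values in an arithmetic progression of difference $\log3$, each with binomial probability $O(j^{-1/2})$. So $a_j\le Lj^{-3/2}$ for some constant $L$, and $\sigma=\sum a_j$ is finite. If $j_1+\dots+j_k=h$, then some $j_i\ge h/k$. Hence
$$G_h(0)\le\sum_{k\ge1}\frac{1}{k!}\,k\,L\,(h/k)^{-3/2}\sigma^{k-1}=O(h^{-3/2}).$$
This proves (2).
\end{proof}

\begin{prop}\label{pr:upper}
A triangular cactus $\Delta$ with $n\ge3$ corners satisfies $\gon(\Delta)=O\bigl(n^\alpha/(\log n)^{3/2}\bigr)$.
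\end{prop}

\begin{proof}
Choose a corner $o$ as root, and let $n(x)$ be the number of corners at or below the corner $x$. In each triangle let $p$ be the corner nearest to $o$, and label the others so that $n(q)\ge n(r)$. Consider variables $\mu(x),y(x)\ge0$ indexed by the corners, with $\mu(o)=0$, and put $M=\mu+y$. Let $\Lambda$ be the minimum of $\sum_xy(x)$ subject to
\begin{equation}\label{eq:LP}
M(x)\ge1,\qquad M(p)\ge\mu(q),\qquad M(p)\ge\tfrac12\mu(q)+\tfrac32\mu(r),
\end{equation}
for all corners and all triangles. Here $\mu(x)$ stands for the multiplicity supplied at $x$ by the triangle above it, and $y(x)$ for the amount by which it is raised.

\emph{Step 1: $\gon(\Delta)\le12\Lambda$.} Take an optimal solution. For $\xi\in[2,3]$ put $N(a)=\max(0,\lfloor4a-\xi\rfloor)$. In a given triangle set $N_p=N(M(p))\ge1$, $N_q=N(\mu(q))$ and $N_r=N(\mu(r))$. Then
\begin{equation}\label{eq:int}
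N_q\le N_p,\qquad\tfrac12N_q+\tfrac32N_r\le N_p .
\end{equation}
The first inequality is clear, and so is the second if $N_r=0$. If $N_r>0$, its left side is at most $4M(p)-\frac32\xi\le4M(p)-\xi-1\le N_p$.

We construct a pencil on the triangle of degree $m(p)=3N_p$, with $m(q)\ge3N_q$ and $m(r)\ge3N_r$. If $N_r>N_q$, then \eqref{eq:int} still holds with $q$ and $r$ exchanged. So for this construction we may assume that $N_r\le N_q$, and hence $2N_r\le N_p$. Put
$$b=\max(N_p,3N_r),\qquad b'=3N_p-2b\in[0,b].$$
Map the triangle to a segment, with slope $b$ from $p$ to $r$, slope $b'$ from $r$ to $q$, and slope $b+b'$ from $p$ to $q$. If $b'=0$, fold the side $qr$ onto a new leaf. Set
$$m(p)=2b+b'=3N_p,\qquad m(r)=b,\qquad m(q)=b+2b'=\min(3N_p,\,6N_p-9N_r).$$
This is a pencil with $F_{\varphi(p)}=3N_p\,p$, and $m(q)\ge3N_q$ by \eqref{eq:int}.

Raise the multiplicities at each corner to their largest value there, and glue. By \eqref{eq:excess}, the degree of the result is at most $3\sum_x\bigl(N(M(x))-N(\mu(x))\bigr)$. The mean of $N(M(x))-N(\mu(x))$ over $\xi\in[2,3]$ is at most $4y(x)$. So some $\xi$ gives degree at most $12\Lambda$.

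\emph{Step 2: the dual program.} Assign multipliers $\lambda(x),a_C,b_C\ge0$ to the three kinds of constraint in \eqref{eq:LP}, where $C$ runs over the triangles. Put
$$\omega(x)=\lambda(x)+\sum_{C:\,p_C=x}(a_C+b_C).$$
By linear programming duality, $\Lambda$ is the maximum of $\sum_x\lambda(x)$ subject to
$$\omega(x)\le1,\qquad\omega(q)\le a_C+\tfrac12b_C,\qquad\omega(r)\le\tfrac32b_C .$$

We show by induction on $n(x)$ that the sum of $\lambda$ over the corners at or below $x$ is at most $V(n(x),\omega(x))$. The corner $x$ itself contributes $\lambda(x)\le V(1,\lambda(x))$. For a triangle $C$ with $p_C=x$, the corners at or below $q$ and $r$ contribute at most $V(n(q)+n(r),a_C+b_C)$, by induction and Lemma~\ref{lm:V}(3). The same property with $\omega=\omega_1+\omega_2$ shows that these bounds add up to at most $V(n(x),\omega(x))$.

Taking $x=o$ gives $\Lambda\le V(n,\omega(o))$, and we conclude by Lemma~\ref{lm:V}(2).
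\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:growth}]
A triangular cactus with $k$ triangles has $2k+1$ corners, so (2) follows from Propositions~\ref{pr:reduce} and \ref{pr:upper}. Part (3) follows from Proposition~\ref{pr:reduce} with $k=0$ and from Example~\ref{ex:six}.

After contracting its bridges, a graph of genus $g$ has at most $g$ blocks, so (2) gives the upper bound in (1). For the lower bound put $h=\lfloor\log_2(g+1)\rfloor$, and attach triangles to $\Delta_h$ to obtain a triangular cactus of genus $g$. It is divisorially trigonal, and by restriction its gonality is at least $\gon(\Delta_h)$. By Stirling's formula, the bound of Proposition~\ref{pr:lower} has order $2^{\alpha h}h^{-3/2}$, which is the order of $g^\alpha/(\log g)^{3/2}$.
\end{proof}

\end{document}
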